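\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\prob}{\operatorname{P}}
\newcommand{\E}[1]{\operatorname{E}\left(#1\right)}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Adaptive Approximation of the Brownian Minimum: A Short Proof]
{A Short Error Analysis for the Adaptive Approximation of the Brownian Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calvin, Hefter, and Herzwurm proved that an adaptive bisection algorithm
approximates the minimum of a Brownian motion on $[0,1]$ with any prescribed
polynomial order $r$ in $L_p$, provided that its parameter $\lambda$ is large
enough. We give a short proof of this theorem, which needs only the reflection
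principle and the strong Markov property. It also weakens the sufficient
condition on the parameter from $\lambda\geq144(1+pr)$ to $\lambda>2(1+pr)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider algorithms that observe a Brownian motion $W$ at $n$ points of the
unit interval and return an approximation of
\begin{align*}
	M=\min_{0\leq t\leq1}W(t).
\end{align*}
An algorithm is adaptive if it may use the values seen so far to select the
next point. The problem is a basic model for the average-case analysis of
global optimization. It also arises in the strong approximation of the
one-dimensional squared Bessel process, see \cite{HH}.

Without adaption the best order of convergence is $1/2$, see \cite{Ritter}.
With adaption the average error still cannot decay faster than
$\exp(-c\,n/\log(n))$, see \cite{Calvin2007}, but every polynomial order is
attainable in every $L_p$-norm. The latter is the main theorem of Calvin,
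Hefter, and Herzwurm \cite{CHH}. It concerns an algorithm from
\cite{Calvin2011}, whose selection rule goes back to an idea of Kushner
\cite{Kushner}.

The algorithm gives each subinterval a score and bisects one with the highest
score. The proof in \cite{CHH} controls the largest score by an induction over
the steps and then estimates the sum of all scores from both sides. The upper
estimate leads to the integral of $(W-M+\varepsilon)^{-2}$, which is treated
by means of Bessel bridges, the local time of the Brownian excursion, and a
comparison theorem for stochastic differential equations. The present paper
proves the same theorem for the same algorithm without any of these steps.

\bigskip
Our plan of proof is borrowed from the analysis of optimistic optimization, see
Munos \cite{Munos} and, for Brownian motion, Grill, Valko, and Munos
\cite{GVM}. One controls the path on all dyadic intervals at once, compares the
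interval being split with an interval that contains the optimum, and counts
nearly optimal grid points. In \cite{GVM} this is done for a different
algorithm, which receives an accuracy $\varepsilon$ as input and stops after
$O(\log^2(1/\varepsilon))$ evaluations on average. The expected number of
nearly optimal points is bounded there by means of Brownian meanders.

Two further ingredients are needed for the theorem of \cite{CHH}. First, the
scores are not confidence bounds for the minimum, and they depend on the
current record and the current mesh. Nevertheless, a single comparison of two
scores both bounds the error and locates the split interval, see
Lemma~\ref{lem:compare}. Second, high orders of convergence for fixed $n$
require a tail bound for the number of nearly minimal points, and not just its
mean. We get one from the classical device of repeated trials at stopping
times, see Lemma~\ref{lem:count}. From \cite{CHH} we retain the idea of looking
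at the steps in which a shortest subinterval is split, as well as the routine
final passage from probabilities to moments. No result of these papers is used
in the proof.

\bigskip
Section~\ref{sec:algo} recalls the algorithm and states the theorem.
Sections~\ref{sec:det} and~\ref{sec:prob} contain the deterministic and the
probabilistic half of the argument, and Section~\ref{sec:proof} joins them.

\section{Algorithm and Main Result}\label{sec:algo}

Let $F$ be the set of continuous functions $f\colon[0,1]\to\R$ with $f(0)=0$.
Fix a parameter $\lambda\in{[1,\infty[}$ and put
\begin{align*}
	g(x)=\sqrt{\lambda x\log(1/x)},\qquad 0<x\leq1.
\end{align*}
A dyadic interval of level $i\in\N=\{1,2,\dots\}$ is an interval
$I=[(l-1)2^{-i},l2^{-i}]$ with $l\in\{1,\dots,2^i\}$. Its length is denoted by
$|I|$.

Applied to $f\in F$, the algorithm starts with the sites $t_0=0$, $t_1=1$, and
$t_2=1/2$. Its output after $n$ evaluations and its error are
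\begin{align*}
	M_n=\min_{0\leq k\leq n}f(t_k),\qquad
	\Delta_n=\Delta_{n,\lambda}(f)=M_n-M,
\end{align*}
where $M=\min_{[0,1]}f$. For $n\geq2$ the sites $t_0,\dots,t_n$ cut $[0,1]$
into $n$ dyadic intervals. Let $\mathcal I_n$ be the family of these intervals
and $\tau_n$ their smallest length. Set
\begin{align*}
	h_n(t)=f(t)-M_n+g(\tau_n),
\end{align*}
so that $h_n\geq g(\tau_n)>0$ at $t_0,\dots,t_n$. The score of
$[u,v]\in\mathcal I_n$ is
\begin{align*}
	\rho_n([u,v])=\frac{v-u}{h_n(u)\,h_n(v)}.
\end{align*}
Let $I_n$ be the leftmost member of $\mathcal I_n$ with maximal score. The next
site $t_{n+1}$ is the midpoint of $I_n$. This is the algorithm of
\cite[Sec.~2]{CHH}.

\begin{thm}\label{thm:main}
Let $r,p\in{[1,\infty[}$ and $\lambda>2(1+pr)$. Then there is a constant $c>0$
such that
\begin{align*}
	\left(\E{|\Delta_{n,\lambda}(W)|^p}\right)^{1/p}\leq c\cdot n^{-r}
\end{align*}
for every $n\in\N$.
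\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Thm.~1]{CHH}, which asserts the bound for
some $\lambda$, and also the sufficient condition $\lambda\geq144(1+pr)$ from
\cite[Rem.~1]{CHH}. As there, $\lambda$ depends on $r$ and $p$. The exponential
decay seen in the experiments of \cite{CHH} is not proved here.
\end{rem}

The proof runs as follows. For a typical path the error is at most
$2g(\tau_n)$, and each interval split in a late step has a nearly minimal
endpoint. On each dyadic level only a few points are nearly minimal. Hence the
algorithm cannot remain on the coarse levels for long, and $\tau_n$ has to be
very small.

\section{Non-probabilistic Arguments}\label{sec:det}

We record three consequences of bisection. The intervals $I_2,I_3,\dots$ are
pairwise distinct. The sequences $\Delta_k$ and $\tau_k$ are non-increasing,
and $\tau_k\leq1/k$. Finally, $\tau_2=1/2$, and $\tau_{k+1}$ equals $\tau_k/2$
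if $|I_k|=\tau_k$ and equals $\tau_k$ otherwise.

For $j\in\N$ put $L_j=\lambda j\log(2)$. Then $g(2^{-j})=\sqrt{2^{-j}L_j}$ is
non-increasing in $j$, and $g(2^{-j})\leq2g(2^{-j-1})$. Let $A_j$ be the set of
all $f\in F$ such that
\begin{align}\label{eq:A}
	f(e)-\min_J f\leq\sqrt{|J|\,L_j}
\end{align}
for every dyadic interval $J$ of level at most $j$ and both endpoints $e$
of~$J$.

\subsection{Location of the Split Intervals}
For $k\geq2$ let $x_k$ be an endpoint of $I_k$ at which $f$ takes the smaller
of its two endpoint values.

\begin{lem}\label{lem:compare}
Let $k\geq2$, $\tau_k=2^{-j}$, and $f\in A_j$. Then
\begin{align*}
	h_k(x_k)\leq2\sqrt{|I_k|\,L_j}.
\end{align*}
If moreover $|I_k|=\tau_k$, then $\Delta_k\leq g(\tau_k)$.
\end{lem}

\begin{proof}
Choose $J\in\mathcal I_k$ containing a global minimizer of $f$. Since
$h_k=f-M+g(\tau_k)-\Delta_k$, inequality \eqref{eq:A} shows that both endpoints
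$e$ of $J$ satisfy
\begin{align*}
	0<h_k(e)\leq\sqrt{|J|\,L_j}+g(\tau_k)-\Delta_k.
\end{align*}
As $I_k$ has maximal score,
\begin{align*}
	\frac{|I_k|}{h_k(x_k)^2}\geq\rho_k(I_k)\geq\rho_k(J)
	\geq\frac{|J|}{\bigl(\sqrt{|J|\,L_j}+g(\tau_k)-\Delta_k\bigr)^2},
\end{align*}
and therefore
\begin{align}\label{eq:key}
	\frac{h_k(x_k)}{\sqrt{|I_k|}}
	\leq\sqrt{L_j}+\frac{g(\tau_k)-\Delta_k}{\sqrt{|J|}}.
\end{align}
The last fraction is at most $g(\tau_k)/\sqrt{\tau_k}=\sqrt{L_j}$, which gives
the first claim. If $|I_k|=\tau_k$, the left-hand side of \eqref{eq:key} is at
least $g(\tau_k)/\sqrt{\tau_k}=\sqrt{L_j}$. The last fraction is then
nonnegative, which is the second claim.
\end{proof}

\begin{lem}\label{lem:near}
Let $q\in\N$, $f\in\bigcap_{l\geq q}A_l$, $k>2^q$, and $\tau_k=2^{-j}$. Then
\begin{align*}
	\Delta_k\leq2g(\tau_k)\qquad\text{and}\qquad
	f(x_k)\leq M+3\sqrt{|I_k|\,L_j}.
\end{align*}
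\end{lem}

\begin{proof}
From $\tau_k\leq1/k$ we get $j-1\geq q$. The smallest length dropped to
$2^{-j}$ in some step $m<k$ with $|I_m|=\tau_m=2^{-(j-1)}$. Applying
Lemma~\ref{lem:compare} to step $m$ gives
$\Delta_k\leq\Delta_m\leq g(2\tau_k)\leq2g(\tau_k)$. Applying it to step $k$
now gives
\begin{align*}
	f(x_k)-M=h_k(x_k)+\Delta_k-g(\tau_k)
	\leq2\sqrt{|I_k|\,L_j}+g(\tau_k),
\end{align*}
and $g(\tau_k)=\sqrt{\tau_kL_j}\leq\sqrt{|I_k|\,L_j}$.
\end{proof}

\subsection{Main Deterministic Result}
For $i,b\in\N$ we count the nearly minimal grid points of level $i$ by
\begin{align*}
	N_{i,b}(f)=\#\left\{t\in\{0,2^{-i},2\cdot2^{-i},\dots,1\}:\
	f(t)\leq M+\sqrt{b\,2^{-i}}\right\}.
\end{align*}
Put $\kappa=\lceil9\lambda\rceil$. For $n>400\kappa$ define $q,d,b\in\N$ by
\begin{align}\label{eq:param}
	n/4<2^q\leq n/2,\qquad
	400\kappa\,d^3<n\leq400\kappa\,(d+1)^3,\qquad b=\kappa d.
\end{align}
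Thus $d$ is of order $n^{1/3}$. The paths on which we bound the error form the
set
\begin{align*}
	E_n=\Bigl\{f\in\bigcap_{j\geq q}A_j:\
	N_{i,b}(f)\leq100\,bd\ \text{ for }i=1,\dots,d\Bigr\}.
\end{align*}

\begin{cor}\label{cor:det}
If $n>400\kappa$ and $f\in E_n$, then $\Delta_n\leq2g(2^{-d})$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:near} it suffices to show that $\tau_n<2^{-d}$. Suppose
otherwise. Then each $I_k$ with $2^q<k\leq n$ has some level $i\leq d$. By
Lemma~\ref{lem:near} and $9L_d\leq b$, its endpoint $x_k$ is counted by
$N_{i,b}(f)$. There are at least $n/2$ of these intervals, and a point is an
endpoint of at most two intervals of a given level. Hence
\begin{align*}
	\frac n2\leq2\sum_{i=1}^dN_{i,b}(f)\leq200\kappa\,d^3,
\end{align*}
which contradicts \eqref{eq:param}.
\end{proof}

\section{Probabilistic Arguments}\label{sec:prob}

The set $E_n$ is defined without reference to the evaluation sites, so the
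algorithm plays no role in this section. We may assume that $W$ is defined on
$[0,\infty[$, while $M$ remains its minimum over $[0,1]$. Let $Z$ be standard
normal. We use two textbook facts, see \cite[Chap.~2]{MP}. By the reflection
principle, $-\min_{[0,T]}W$ is distributed as $\sqrt T\,|Z|$. By the strong
Markov property, $W(\sigma+\cdot)-W(\sigma)$ is a Brownian motion independent
of the past up to $\sigma$, for every almost surely finite stopping time
$\sigma$.

\subsection{Two Tail Bounds}

\begin{lem}\label{lem:A}
For every $j\in\N$ we have $\prob(W\notin A_j)\leq4\cdot2^{j(1-\lambda/2)}$.
\end{lem}

\begin{proof}
For an endpoint $e$ of a fixed interval $J$, the variable $W(e)-\min_JW$ is
distributed as $\sqrt{|J|}\,|Z|$. (For the right endpoint, reverse time.) So
\eqref{eq:A} fails with probability
$\prob(|Z|>\sqrt{L_j})\leq\exp(-L_j/2)=2^{-\lambda j/2}$. There are fewer than
$4\cdot2^j$ pairs $(J,e)$ to consider.
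\end{proof}

\begin{lem}\label{lem:count}
For all $i,b,m\in\N$ we have $\prob(N_{i,b}(W)>mb)\leq2^i\cdot0.98^m$.
\end{lem}

\begin{proof}
Put $\delta=b\,2^{-i}$ and $\Gamma=\{0,2^{-i},2\cdot2^{-i},\dots\}$. For fixed
$s\in\Gamma\cap{[0,1[}$ define stopping times by $\sigma_0=s$ and
\begin{align*}
	\sigma_{l+1}=\min\bigl\{t\in\Gamma:\ t\geq\sigma_l+\delta,\
	W(t)\leq W(s)+\sqrt\delta\bigr\}.
\end{align*}
They are almost surely finite, because the Gaussian random walk
$(W(t))_{t\in\Gamma}$ is unbounded below. Since
$\sigma_l+\delta\leq\sigma_{l+1}$, the strong Markov property shows that the
increments $W(\sigma_l+\delta)-W(\sigma_l)$ are independent and distributed as
$\sqrt\delta\,Z$. Thus the event
\begin{align*}
	B_s=\bigl\{W(\sigma_l+\delta)-W(\sigma_l)\geq-2\sqrt\delta\
	\text{ for }l=0,\dots,m-1\bigr\}
\end{align*}
has probability $\prob(Z\geq-2)^m\leq0.98^m$.

Now consider a path with $N_{i,b}(W)>mb$, and let $s<1$ be the leftmost point
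counted. Every counted point $t$ satisfies $t\geq s$ and
$W(t)\leq M+\sqrt\delta\leq W(s)+\sqrt\delta$, so it lies in one of the blocks
${[\sigma_l,\sigma_l+\delta[}$. Each block contains exactly $b$ points of
$\Gamma$. The first $m$ blocks therefore miss some counted point, and so
$\sigma_m\leq1$. For $l<m$ it follows that $\sigma_l+\delta\leq1$, and hence
\begin{align*}
	W(\sigma_l+\delta)\geq M\geq W(s)-\sqrt\delta\geq W(\sigma_l)-2\sqrt\delta.
\end{align*}
So the path lies in one of the $2^i$ events $B_s$.
\end{proof}

\subsection{Main Probabilistic Result}

\begin{cor}\label{cor:prob}
For every $\lambda>2$ there is a constant $C>0$ such that
\begin{align*}
	\prob(W\notin E_n)\leq C\cdot n^{1-\lambda/2}
\end{align*}
for all $n>400\kappa$.
\end{cor}

\begin{proof}
We use Lemma~\ref{lem:A}, and Lemma~\ref{lem:count} with $m=100\,d$. As
$0.98^{100}<1/4$,
\begin{align*}
	\prob(W\notin E_n)
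	\leq4\sum_{j\geq q}2^{j(1-\lambda/2)}+\sum_{i=1}^d2^i\,4^{-d}.
\end{align*}
By \eqref{eq:param}, the first sum is of order $n^{1-\lambda/2}$. The second is
at most $2^{1-d}$, which decays faster than every power of $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $M_n\leq W(0)=0$, we have $0\leq\Delta_n\leq-M$, and $-M$ is distributed
as $|Z|$. This disposes of the finitely many $n\leq400\kappa$. Let
$n>400\kappa$ and put $\alpha=pr/(\lambda/2-1)$, which lies in ${]0,1[}$ by the
assumption on $\lambda$. Corollary~\ref{cor:det}, H\"older's inequality, and
Corollary~\ref{cor:prob} give
\begin{align*}
	\E{\Delta_n^p}
	&\leq\bigl(2g(2^{-d})\bigr)^p+\E{|M|^p\cdot1_{\{W\notin E_n\}}}\\
	&\leq\bigl(4\lambda d\,2^{-d}\bigr)^{p/2}
	+\left(\E{|Z|^{p/(1-\alpha)}}\right)^{1-\alpha}\cdot C^\alpha\cdot n^{-pr}.
\end{align*}
The first term decays faster than every power of $n$, because $d$ is of order
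$n^{1/3}$. Taking $p$-th roots proves the theorem. \qed

\end{document}
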